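# Approximation numbers of composition operators: the direct and inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the decay of the approximation numbers of an arbitrary composition operator on the Hardy, Bergman and Dirichlet spaces of the disc, with no assumption on the symbol or on the rate of decay. On the Hardy and Bergman spaces, $\log(1/a_n)=L(n)+O(\log L(n))$ for compact operators, where $L$ is a concave function defined by an obstacle problem for the Nevanlinna counting function. This rests on a two-sided estimate for the singular values of an arbitrary Carleson embedding of a Bergman space, which also covers the Dirichlet space. We then characterize, up to a natural equivalence, the sequences that occur. On $H^2$ they are the log-convex ones. On the Dirichlet space the only restriction is that $\lim a_n^{1/n}$ exists and is positive.

## 1. Introduction

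Let $dA$ be normalized area measure on the unit disc $\mathbb D$. For $\alpha>-1$, let $A^2_\alpha$ be the space of analytic functions in $L^2((1-|z|^2)^\alpha dA)$, and let $\mathcal D_\alpha=\{f:f'\in A^2_\alpha\}$. Up to equivalent norms, $\mathcal D_0$ is the Dirichlet space, $\mathcal D_1=H^2$, and $\mathcal D_\alpha=A^2_{\alpha-2}$ for $\alpha>1$.

Throughout, $\varphi$ is a non-constant analytic self-map of $\mathbb D$, and $C_\varphi f=f\circ\varphi$. We write $a_n(T)=\inf\{\|T-R\|:\operatorname{rank}R<n\}$. There are two basic questions. How is $a_n(C_\varphi)$ determined by $\varphi$? Which sequences occur?

### Previous results

Compactness and Schatten class membership were characterized by Shapiro [17], Luecking [13] and Luecking–Zhu [14]. For the individual numbers $a_n(C_\varphi)$, whose systematic study began in [10], the best results I know are the following.

* **Geometric decay.** Li, Queffélec and Rodríguez-Piazza [11] proved that $a_n^{1/n}\to\exp(-1/\operatorname{Cap}\varphi(\mathbb D))$, where Cap is Green capacity. When $\|\varphi\|_\infty=1$, this says only that $\log a_n=o(n)$.
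* **At most polynomial decay.** El-Fallah and El Ibbaoui [2] characterized $a_n\asymp1/h(n)$ when $h$ increases and $h(x)/x^A$ decreases for some $A$. They use the masses of hyperbolic discs, and show that these masses do not suffice for faster decay.
* **Special symbols.** Between these regimes, two-sided estimates are known for particular families, such as lens maps and cusps [8, 9, 15]. For $\varphi(z)=(1+(1-z)^\theta)^{-1}$ with $0<\theta<1$, Queffélec and Seip [15] proved on $H^2$ that
$$e^{-\pi(1-\theta)\sqrt{2n/\theta}}\lesssim a_n\lesssim e^{-\pi(1-\theta)\sqrt{n/(2\theta)}}.\tag{1}$$
* **Blaschke products.** These give general upper bounds [10, 15]. For compactly supported $\mu$, Fisher–Micchelli [4] and Fisher–Stessin [5] expressed the widths of Hardy classes in $L^p(\mu)$ as infima over Blaschke products. Their method uses isometric division by Blaschke products, which fails in Bergman spaces.
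* **The inverse problem.** The decay can be arbitrarily slow on $H^2$ [10] and on $\mathcal D_0$ [12]. On $H^2$, any rate $y_n\downarrow0$ with $y_{n^2}\gtrsim y_n$ can be prescribed [15]. Further regular rates, including powers of $n$, appear in [2].

### New results

Let $\rho(z,a)=|z-a|/|1-\bar az|$ and $D(a,r)=\{z:\rho(z,a)<r\}$. The Green potential of a positive measure $\sigma$ is $G_\sigma(z)=\int\log(1/\rho(z,a))\,d\sigma(a)$. For a bounded function $w\ge0$ on $\mathbb D$ and $x\geq 0$, put
$$E_w(x)=\inf_{\sigma(\mathbb D)\le x}\ \sup_{z\in\mathbb D}\,w(z)e^{-G_\sigma(z)},\qquad L_w(x)=-\log E_w(x).$$
The function $L_w$ is non-decreasing. It is **concave**, because $G_\sigma$ is linear in $\sigma$.

**Theorem 1.** *Let $\alpha\ge1$, let $C_\varphi$ act on $\mathcal D_\alpha$, and put*
$$N_\alpha(z)=\sum_{\varphi(\zeta)=z}\Big(\log\frac1{|\zeta|}\Big)^\alpha,\qquad w(z)^2=\frac{\min(1,N_\alpha(z))}{(1-|z|^2)^\alpha},$$
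*counting multiplicities. There is $C=C(\alpha,\varphi)$ such that, for $n\ge1$ and $0<\varepsilon\le\frac12$,*
$$C^{-1}\varepsilon^{C}E_w((1+\varepsilon)n)\le a_n(C_\varphi)\le C\varepsilon^{-C}E_w((1-\varepsilon)n).\tag{2}$$
*Consequently*
$$\log\frac1{a_n(C_\varphi)}=L_w(n)+O\big(\log(2+|L_w(n)|)\big).\tag{3}$$
*Moreover, $a_n(C_\varphi)\asymp E_w(n)$ if either sequence satisfies $y_{2n}\gtrsim y_n$.*

The order of the error in (3) is optimal. For $\varphi(z)=z/2$ on $H^2$ we have $a_n=2^{1-n}$, while $\sigma=n\delta_0$ gives $E_w(n)\lesssim n^{-1/2}2^{-n}$.

The next theorem treats arbitrary measures, and hence all bounded positive Toeplitz operators with measure symbol on $A^2_\alpha$. Let $\mu$ be a positive measure for which the inclusion $J_\mu:A^2_\alpha\to L^2(\mu)$ is bounded. For $x\ge0$ and finite Blaschke products $B$, put
$$d_\mu(x)=a_{\lfloor x\rfloor+1}(J_\mu),\qquad [B]^2=\sup_{a\in\mathbb D}\int_{D(a,1/2)}\frac{|B|^2\,d\mu}{(1-|z|^2)^{\alpha+2}},\qquad Z_\mu(x)=\inf_{\deg B\le x}[B].$$

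**Theorem 2.** *Let $\alpha>-1$. There is $C=C(\alpha)$ such that, for every such $\mu$, every $x\ge0$ and $0<\varepsilon\le1$,*
$$d_\mu((1+\varepsilon)x)\le C\varepsilon^{-C}Z_\mu(x),\qquad Z_\mu((1+\varepsilon)x)\le C\varepsilon^{-3/2}d_\mu(x).$$

This applies to every bounded $C_\varphi$ on every $\mathcal D_\alpha$. Indeed, let $\mu_\varphi$ be the image of $|\varphi'|^2(1-|z|^2)^\alpha dA$ under $\varphi$. Then
$$\|f\circ\varphi\|^2\asymp|f(\varphi(0))|^2+\int|f'|^2d\mu_\varphi,$$
and $f\mapsto(f(\varphi(0)),f')$ is an isomorphism onto $\mathbb C\oplus A^2_\alpha$. Hence
$$a_{n+1}(C_\varphi)\asymp a_n(J_{\mu_\varphi}),\qquad n\ge1.\tag{4}$$

For positive non-increasing sequences, write $y\approx y'$ if for each $\varepsilon>0$ there is $C$ such that, for all $n$,
$$y_{\lceil(1+\varepsilon)n\rceil}\le Cy'_n\qquad\text{and}\qquad y'_{\lceil(1+\varepsilon)n\rceil}\le Cy_n.$$
This equivalence relation coincides with $\asymp$ when $y_{2n}\gtrsim y_n$. It distinguishes the sequences $e^{-c\sqrt n}$ for different $c$.

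**Theorem 3.** *Let $y_n>0$ be non-increasing with limit $0$.*

*(a) There is $\varphi$ with $(a_n(C_\varphi))\approx y$ on $H^2$ if and only if $y\approx y'$ for some log-convex sequence $y'$. If $y$ is itself log-convex, one can have $a_n(C_\varphi)\asymp y_n$. The condition is also necessary on every $\mathcal D_\alpha$ with $\alpha>1$.*

*(b) Let $0\le\alpha<1$. There is a compact $C_\varphi$ on $\mathcal D_\alpha$ with $(a_n(C_\varphi))\approx y$ if and only if $\lim y_n^{1/n}$ exists and is positive.*

*In particular, if $y_{2n}\gtrsim y_n$, then $a_n(C_\varphi)\asymp y_n$ is attained on each $\mathcal D_\alpha$ with $0\le\alpha\le1$.*

Part (b) completes the slow-decay theorem of [12]. The extremal problem can also be evaluated in concrete cases.

**Corollary 4.** *Let $0<\theta<1$, $\alpha\ge1$ and $\beta>0$.*

*(i) For $\varphi(z)=(1+(1-z)^\theta)^{-1}$ on $\mathcal D_\alpha$, we have $\log(1/a_n)\sim\pi(1-\theta)\sqrt{\alpha n/(2\theta)}$.*

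*(ii) For the lens map $\frac{(1+z)^\theta-(1-z)^\theta}{(1+z)^\theta+(1-z)^\theta}$ on $\mathcal D_\alpha$, we have $\log(1/a_n)\sim\frac\pi2(1-\theta)\sqrt{\alpha n/\theta}$.*

*(iii) Let $\varphi$ map $\mathbb D$ conformally onto $\Omega\subset\mathbb D$, where $\overline\Omega\cap\partial\mathbb D=\{1\}$ and $\partial\Omega$ is Lipschitz away from $1$. Suppose that near $1$, $\Omega=\{x+iy:x<1,\ |y|<\vartheta(1-x)\}$, with $\vartheta$ increasing and $\vartheta(h)\asymp h^{1+\beta}$. Then on the Dirichlet space, $\log(1/a_n)\sim\pi\sqrt{\beta n/2}$.*

Part (i) closes the gap between the exponents in (1). Part (iii) with $\beta=1$ gives the exact constant for the cusp map of [9].

## 2. Proof of Theorem 2

In this section constants depend only on $\alpha$. Write $H=A^2_\alpha$, $J=J_\mu$, $s=\alpha+2>1$, and
$$d\lambda=\frac{dA}{(1-|z|^2)^2},\qquad d\nu=\frac{d\mu}{(1-|z|^2)^s},\qquad \hat f(z)=(1-|z|^2)^{s/2}f(z).$$
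We normalize $\|f\|^2=(s-1)\int|\hat f|^2d\lambda$. Then $\hat f(z)=\langle f,k_z\rangle$, where $k_z$ is the normalized reproducing kernel, and $\|Jf\|^2=\int|\hat f|^2d\nu$.

We use two standard facts. First, $d_\mu(x)$ is the infimum of $\|J|_V\|$ over closed subspaces $V$ of codimension at most $x$. Second, the Carleson embedding theorem for $A^2_\alpha$ [18, Chapter 7] gives
$$\|J(Bf)\|\le C[B]\,\|f\|.\tag{5}$$

### 2.1. Division by a Blaschke product

**Lemma 5.** *If $\deg B\le n$ and $0<\varepsilon\le1$, there is a closed subspace $U\subset H$ of codimension at most $\varepsilon n$ on which $\|f\|\le C\varepsilon^{-C}\|Bf\|$.*

The level-set argument below is in the spirit of Kulikov [7].

*Proof.* Assume $n\ge1$. Real Lipschitz functions $\psi$ with compact support in $\mathbb D$ satisfy Hardy's inequality
$$\int\psi^2d\lambda\le\int|\nabla\psi|^2dA.\tag{6}$$
Indeed, with $\Phi=-\log(1-|z|^2)$,
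$$4\int\psi^2d\lambda=\int\psi^2\Delta\Phi\,dA=-2\int\psi\,\nabla\psi\cdot\nabla\Phi\,dA\le4\int\frac{|\psi||\nabla\psi|}{1-|z|^2}\,dA,$$
and Cauchy–Schwarz gives (6).

Let $\Omega=\{|B|<1/2\}$. Since $\int|B'|^2dA\le n$, applying (6) to $(3/4-|B|)_+$ gives $\lambda(\Omega)\le16n$.

The form $(s-1)\int_\Omega|\hat f|^2d\lambda$ defines a compact positive contraction on $H$. For $0<\delta\le1/2$, let $f_1,\dots,f_k$ be an orthonormal basis of eigenvectors for its eigenvalues greater than $1-\delta$. On their orthogonal complement, $\|Bf\|^2\ge\delta\|f\|^2/4$. It therefore suffices to show that $k>\varepsilon n$ forces $\delta\ge c\varepsilon^C$.

Suppose $k>\varepsilon n$, and put $u=\sum|\hat f_i|^2$. Then $u\le1$, $u$ tends to $0$ at $\partial\mathbb D$, and
$$(s-1)\int_\Omega u\,d\lambda\ge\frac k2,\qquad(s-1)\int_{\mathbb D\setminus\Omega}u\,d\lambda\le\delta k.\tag{7}$$
In particular $k\le32(s-1)n$.

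Let $m(t)=\lambda\{u>t\}$ and $t_0=\varepsilon/(64(s-1))$. The set $\{u\le t_0\}$ contributes at most $\varepsilon n/4$ to the first expression in (7). Hence $m(t_0)\ge\varepsilon n/(4(s-1))$.

We claim that
$$m(e^{-8s}t)\ge2m(t),\qquad t>0.\tag{8}$$
Put $t'=e^{-8s}t$ and $\psi=\min(8s,\log^+(u/t'))$. This function has compact support in $\{u>0\}$, where $\Delta\log u\ge-4s(1-|z|^2)^{-2}$. By (6),
$$64s^2m(t)\le\int|\nabla\psi|^2dA=\int\nabla\psi\cdot\nabla\log u\,dA\le4s\int\psi\,d\lambda\le32s^2m(t').$$
This proves (8).

Let $j\ge0$ be the least integer with $2^j\varepsilon\ge128(s-1)$, and put $t_j=e^{-8sj}t_0\ge c\varepsilon^C$. Then $m(t_j)\ge32n$. So $u>t_j$ on a subset of $\mathbb D\setminus\Omega$ of $\lambda$-measure at least $16n$. By (7),
$$\delta k\ge16(s-1)n\,t_j\ge kt_j/2.\qquad\blacksquare$$

The subspace $BU$ is closed and has codimension at most $(1+\varepsilon)n$. By (5) and Lemma 5, $\|J|_{BU}\|\le C\varepsilon^{-C}[B]$. Taking $n=\lfloor x\rfloor$ proves the first inequality of Theorem 2.

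### 2.2. From a subspace to a Blaschke product

For a closed subspace $V$ with orthogonal projection $P_V$, put
$$R_V(z)=\|P_Vk_z\|=\sup\{|\hat f(z)|:f\in V,\ \|f\|\le1\}.$$
If $B$ has zeros $z_1,\dots,z_m$, we write $B_i$ for $B$ with its $i$-th factor removed.

**Lemma 6.** *If $\operatorname{codim}V\le n$ and $0<\varepsilon<1$, there is a Blaschke product $B$ of degree at most $n/(1-\varepsilon)$ such that $|B|\le R_V/\varepsilon$ on $\mathbb D$.*

*Proof.* Let $B$ have distinct zeros $z_1,\dots,z_m$, and let $\Pi$ be the orthogonal projection onto the span of the $k_{z_i}$. The vectors $e_i=\Pi(B_ik_{z_i})/B_i(z_i)$ are biorthogonal to the $k_{z_i}$. Hence $\Pi=\sum\langle\cdot,k_{z_i}\rangle e_i$. Since $\|e_i\|\le1/|B_i(z_i)|$,
$$m=\operatorname{tr}(\Pi P_{V^\perp})+\operatorname{tr}(\Pi P_V)\le n+\sum_{i=1}^m\frac{R_V(z_i)}{|B_i(z_i)|}.\tag{9}$$

We apply this to weighted Fekete points. Fix an integer $M>n/(1-\varepsilon)$ and $0<\eta<1$, and put $W=\varepsilon/(R_V+\eta)$. Maximize
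$$\mathcal F_W(z_1,\dots,z_m)=\prod_iW(z_i)\prod_{i<j}\rho(z_i,z_j)\tag{10}$$
over all $0\le m\le M$ and $|z_i|\le1-\eta$. The empty configuration has value $1$, so the points of a maximizer are distinct.

Deleting $z_i$ shows that $W(z_i)|B_i(z_i)|\ge1$. Thus (9) gives $m\le n+\varepsilon m$, and in particular $m<M$. We may therefore add a point, which shows that $W|B|\le1$ for $|z|\le1-\eta$.

Now let $\eta\to0$. The Blaschke products of degree at most $n/(1-\varepsilon)$, including the unimodular constants, are compact under locally uniform convergence. Any limit has the required property. ∎

Choose a maximal $\frac12$-separated sequence $(c_j)$ for $\rho$, and a Borel partition of $\mathbb D$ into sets $Q_j\subset D(c_j,1/2)$. Each disc $D(a,1/2)$ meets a bounded number of the $Q_j$. Let $b_j$ be the Blaschke factor vanishing at $c_j$, so that $|b_j|\le1/2$ on $Q_j$.

**Lemma 7.** *Suppose $\operatorname{codim}V\le n$ and $\|J|_V\|\le\tau$. Put $m_j=\int_{Q_j}R_V^2\,d\nu$. For every finite set $S$ of indices,*
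$$\sum_{j\in S}m_j\le C_0\tau^2(n+\#S).$$

*Proof.* By Lemma 6, choose $B$ of degree at most $2n$ with $|B|\le2R_V$. For an integer $p$, let $\tilde B=B\prod_{j\in S}b_j^p$, of degree $N\le2n+p\#S$. Apply Lemma 5 to $\tilde B$ with $\varepsilon=1$, obtaining a subspace $U$. If $f=\tilde Bg$ with $g\in U$, and $z\in Q=\bigcup_{j\in S}Q_j$, then
$$|\hat f(z)|\le|\tilde B(z)|\,\|g\|\le C2^{-p}R_V(z)\|f\|.$$
Fix $p=p(\alpha)$ with $C2^{-p}\le1/2$. The space $V'=V\cap\tilde BU$ has codimension at most $2N$ in $V$, and $R_{V'}\le R_V/2$ on $Q$. If $(f_i)$ is an orthonormal basis of $V\ominus V'$, then
$$\frac34\int_QR_V^2\,d\nu\le\int(R_V^2-R_{V'}^2)\,d\nu=\sum_i\|Jf_i\|^2\le2N\tau^2.\qquad\blacksquare$$

We can now finish the proof of Theorem 2. Let $n=\lfloor x\rfloor$ and $\tau>d_\mu(x)$, and choose $V$ as in Lemma 7. That lemma implies $\sum_j\big(m_j/(C_0\tau^2)-1\big)_+\le n$. Put
$$p_j=\Big\lfloor\frac\varepsilon2\Big(\frac{m_j}{C_0\tau^2}-1\Big)_+\Big\rfloor.$$
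Then $\sum p_j\le\varepsilon n/2$ and $m_j\le C_0\tau^2(2p_j+3)/\varepsilon$.

Lemma 6 with $\varepsilon/3$ gives $B$ of degree at most $(1+\varepsilon/2)n$ with $|B|\le3R_V/\varepsilon$. The product $B^*=B\prod b_j^{p_j}$ has degree at most $(1+\varepsilon)n$, and for every $j$,
$$\int_{Q_j}|B^*|^2d\nu\le9\varepsilon^{-2}4^{-p_j}m_j\le27C_0\tau^2\varepsilon^{-3}.$$
Hence $[B^*]\le C\varepsilon^{-3/2}\tau$, which proves the second inequality. ∎

## 3. Proof of Theorem 1

Keep the notation $d\nu=(1-|z|^2)^{-s}d\mu$. Call a bounded Borel function $w\ge0$, $w\not\equiv0$, a *gauge* for $\mu$ if there are $\Gamma\ge1$ and $0<r_0\le1/2$ such that, for all $a\in\mathbb D$ and $0<r\le r_0$:

* **(G1)** $\int_{D(a,1/2)}w^{-2}d\nu\le\Gamma$.
* **(G2)** $\nu(D(a,r))\ge r^2w(a)^2/\Gamma$.
* **(G3)** Some $\zeta$ with $\rho(\zeta,a)=r$ satisfies $w(\zeta)\ge w(a)/\Gamma$.

**Proposition 8.** *If $w$ is a gauge for $\mu$, there is $C=C(\Gamma,r_0)$ such that, for $x\ge0$ and $0<\varepsilon\le1$,*
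$$E_w((1+\varepsilon)x)\le C\varepsilon^{-2}Z_\mu(x),\qquad Z_\mu((1+\varepsilon)x)\le C\varepsilon^{-2}E_w(x).$$

We use the Beurling–Nevanlinna theorem [16, §4.5]. It says that if $v\ge0$ is superharmonic on $\mathbb D$ and $\sup_{|z|=r}v\ge1$ for $0\le r<1$, then
$$v(z)\ge\frac2\pi\arcsin\frac{1-|z|}{1+|z|}\ge1-2\sqrt{|z|}.$$
By rescaling, if $v\ge0$ is superharmonic and $\sup_{\rho(\cdot,a)=r}v\ge h\ge0$ for $0\le r\le r_0$, then
$$v(z)\ge h\big(1-2\sqrt{\rho(z,a)/r_0}\big).\tag{11}$$

**Lemma 9.** *Let $B$ be a finite Blaschke product with $B(a)\ne0$, and put $\ell=1+\log(1/|B(a)|)$. Suppose that $\min_{\rho(\cdot,a)=r}|B|\le K|B(a)|$ for $0\le r\le r_0$. Then $|B(z)|\ge|B(a)|/2$ whenever $\rho(z,a)\le c\ell^{-2}$, where $c=c(K,r_0)\le r_0$.*

*Proof.* Apply (11) to $-\log|B|$ with $h=(\ell-1-\log K)_+$. It gives $|B|\le Ke^2|B(a)|$ on $D(a,r_0\ell^{-2})$. Apply the Schwarz lemma to $B-B(a)$ on that disc. ∎

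*Proof of Proposition 8.* **First inequality.** Let $\deg B\le x$ and $S=\sup w|B|^{1+\varepsilon}$. By (G3), $w$ is positive at infinitely many points, so $S>0$. Choose $a$ with $w(a)|B(a)|^{1+\varepsilon}\ge S/2$.

By (G3), Lemma 9 applies at $a$ with $K=2\Gamma$. Together with (G2), it gives $[B]\ge c\ell^{-2}w(a)|B(a)|$. Therefore
$$S\le C\ell^2e^{-\varepsilon\ell}[B]\le C\varepsilon^{-2}[B].$$
Since $|B|^{1+\varepsilon}=e^{-G_\sigma}$ for a measure $\sigma$ of mass at most $(1+\varepsilon)x$, the first inequality follows.

**Second inequality.** Suppose $\sigma(\mathbb D)\le x$ and $we^{-G_\sigma}\le\tau$. Put $W=w/(\Lambda\tau)$, where $\Lambda\ge2e\Gamma$ will be chosen below. Fix an integer $M>(1+\varepsilon)x$.

Among configurations of at most $M$ points of $\mathbb D$, choose $z_1,\dots,z_m$ for which (10) is at least half its supremum. Let $B$ have these zeros. Deleting, moving and adding a point give, respectively,
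$$W(z_i)|B_i(z_i)|\ge\tfrac12,\qquad W|B_i|\le2W(z_i)|B_i(z_i)|,\qquad W|B|\le2\ \text{ if }m<M.\tag{12}$$

By the middle inequality and (G3), Lemma 9 applies to $B_i$ at $z_i$, with $K=2\Gamma$ and $\ell_i=1+\log(1/|B_i(z_i)|)$. Decrease its constant $c$ so that $c\le r_0/64$, and let
$$\Delta_i=\overline{D\big(z_i,\,c(\ell_i+1/\varepsilon)^{-2}\big)}.$$
On $\partial\Delta_i$ we then have
$$-\log|B|\le\ell_i+2\log(\ell_i+1/\varepsilon)+C\le(1+\varepsilon/2)\ell_i+2\log(1/\varepsilon)+C'.$$

On the other hand, $G_\sigma\ge\log(\Lambda W)$. By (G3) and the first inequality in (12), we may apply (11) to $G_\sigma$ at $z_i$ with $h=\ell_i+\log(\Lambda/(2e\Gamma))$. On $\partial\Delta_i$ this gives $G_\sigma\ge(1-\varepsilon/4)h$, and hence
$$(1+\varepsilon)G_\sigma\ge(1+\varepsilon/2)\ell_i+\log\frac{\Lambda}{2e\Gamma}.$$

Take $\Lambda=C\varepsilon^{-2}$ with $C$ large. Then $(1+\varepsilon)G_\sigma+\log|B|\ge0$ on every $\partial\Delta_i$. This function is superharmonic outside $\bigcup\Delta_i$ and has non-negative lower limit at $\partial\mathbb D$. By the minimum principle, it is non-negative outside $\bigcup\Delta_i$.

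For $t$ near $1$, its mean over $|z|=t$ is at most $((1+\varepsilon)x-m)\log(1/t)$. Thus $m\le(1+\varepsilon)x<M$. The last inequality in (12) now gives $w|B|\le2\Lambda\tau$, and (G1) gives $[B]\le2\sqrt\Gamma\Lambda\tau$. ∎

**Proposition 10.** *Let $\alpha>-1$ and let $C_\varphi$ be bounded on $\mathcal D_\alpha$. If $w$ is a gauge for $\mu_\varphi$, then all the conclusions of Theorem 1 hold for this $w$.*

*Proof.* Write $\mu=\mu_\varphi$, $E=E_w$ and $L=L_w$. Theorem 2 and Proposition 8, used with $\varepsilon/3$, give
$$C^{-1}\varepsilon^CE((1+\varepsilon)x)\le d_\mu(x)\le C\varepsilon^{-C}E((1-\varepsilon)x).$$
Since $J_\mu$ has infinite rank, $L$ is finite. By concavity, $L(x+2)-L(x)\le L(2)-L(0)$. So the shift of index in (4) changes only the constants, and (2) follows.

Put $L_0=L(n)-L(0)$. Concavity also gives
$$L((1+\varepsilon)n)\le L(n)+\varepsilon L_0,\qquad L((1-\varepsilon)n)\ge L(n)-\varepsilon L_0.$$
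Taking $\varepsilon=1/(2+L_0)$ in (2) proves (3). Taking $\varepsilon=1/2$ proves the last assertion. ∎

*Proof of Theorem 1.* Replacing the weight $(1-|z|^2)^\alpha$ by $\log^\alpha(1/|z|)$ gives an equivalent norm on $\mathcal D_\alpha$. So (4), and therefore Proposition 10, hold with $d\mu_\varphi=N_\alpha\,dA$. Then $d\nu=N_\alpha(1-|z|^2)^{-\alpha}d\lambda$. We check that $w$ is a gauge.

Littlewood's inequality gives
$$N_\alpha\le N_1^\alpha\le\log^\alpha\frac1{\rho(\cdot,\varphi(0))}.$$
Hence $w$ is bounded. Since $w^{-2}d\nu\le(1+N_\alpha)d\lambda$, (G1) also follows.

By Jensen's formula, $N(r,z)=\sum_{\varphi(\zeta)=z}\log^+(r/|\zeta|)$ is subharmonic for $z\ne\varphi(0)$ when $r<1$. The function $N_1$ is the increasing limit of these functions. For $\alpha>1$,
$$N_\alpha=\alpha(\alpha-1)\int_0^\infty N(e^{-t},\cdot)\,t^{\alpha-2}dt.$$
Thus, as in [17], $N_\alpha(a)$ is at most the invariant mean of $N_\alpha$ over $\partial D(a,r)$, provided the closed disc omits $\varphi(0)$.

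By the open mapping theorem, choose $r_0$ so that $N_\alpha\ge1$ on $D(\varphi(0),3r_0)$. If $\rho(a,\varphi(0))<2r_0$, then (G2) and (G3) are immediate. Otherwise they follow from the sub-mean inequality, because $1-|z|\asymp1-|a|$ on $D(a,1/2)$. ∎

## 4. Corners and cusps

We identify $\mathbb D$ with the strip $|v|<\pi/2$ through $\zeta=u+iv=\log\frac{1+z}{1-z}$. Green potentials are conformally invariant, and $1-|z|^2\asymp e^{-|u|}\cos v$.

**Lemma 11.** *Let $0\le\theta<1$ and $\kappa>0$. Let either $I=[0,\infty)$ and $m=1$, or $I=\mathbb R$ and $m=2$. Suppose that:*

1. *$w\lesssim e^{-\kappa|u|}$, and for every $\theta'\in(\theta,1)$ the set $\{w>0\}$ lies in the union of $\{u\in I,\ |v|\le\theta'\pi/2\}$ and a compact subset of the strip;*
2. *there are $\theta''\in[0,1)$ arbitrarily close to $\theta$ such that $w(u\pm i\theta''\pi/2)\gtrsim e^{-\kappa|u|}$ for $u\in I$ with $|u|$ large.*

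*Then $L_w(x)\sim\pi\sqrt{(1-\theta)\kappa x/m}$ as $x\to\infty$.*

*Proof.* Let $M(t)=\inf\{\sigma(\mathbb D):G_\sigma\ge t+\log w\}$. This is the generalized inverse of $L_w$, so it suffices to prove
$$M(t)\sim\frac{mt^2}{\pi^2(1-\theta)\kappa}.$$

For $0\le b<1$, let $\eta_b$ be the sum of the length measures on the lines $v=\pm b\pi/2$, divided by $\pi^2(1-b)$. Solving $-\Delta G=2\pi\eta_b$ in the variable $v$ gives
$$G_{\eta_b}=\min\Big(1,\frac{\pi-2|v|}{(1-b)\pi}\Big).$$
If $G_\sigma\ge t+\log w$, then by hypothesis 2,
$$\sigma(\mathbb D)\ge\int G_{\eta_{\theta''}}d\sigma=\int G_\sigma\,d\eta_{\theta''}\ge\frac{mt^2}{\pi^2(1-\theta'')\kappa}-O(t).$$

For the upper bound, put $h(u)=(t-\kappa|u|)_+$ when $\operatorname{dist}(u,I)\le\sqrt t$, and $h(u)=0$ otherwise. For $|v|\le\theta'\pi/2$, the potential of $h\eta_{\theta'}$ is the convolution of $h$ with a probability density. These densities are uniformly $O(e^{-|u|})$ for $|u|\ge1$, by the decay of the Green function of the strip. Hence the potential is at least $t-\kappa|u|-O(1)$ for $u\in I$.

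Adding a point mass $Ct$ at the origin takes care of the compact set in hypothesis 1. Therefore
$$M(t-O(1))\le\frac{mt^2}{\pi^2(1-\theta')\kappa}+O(t^{3/2}).$$
Let $\theta'$ and $\theta''$ tend to $\theta$. ∎

*Proof of Corollary 4.* For univalent $\varphi$, the weight in Theorem 1 satisfies
$$w(\varphi(z))^2\asymp\Big(\frac{1-|z|^2}{1-|\varphi(z)|^2}\Big)^\alpha.$$
In the strip, the lens map is $\zeta\mapsto\theta\zeta$. Thus $w\asymp e^{-\kappa|u|}\cos^{\alpha/2}(v/\theta)$ for $|v|<\theta\pi/2$, with $\kappa=\alpha(1-\theta)/(2\theta)$, and $w=0$ elsewhere. Lemma 11 with $m=2$, together with (3), gives (ii).

The map in (i) becomes $\zeta\mapsto\log(1+2^{1-\theta}(1+e^\zeta)^\theta)$. This equals $\theta\zeta+(1-\theta)\log2+o(1)$, uniformly as $u\to+\infty$, and it maps each set $\{u\le u_0\}$ to a relatively compact set. So Lemma 11 applies with the same $\kappa$ and $m=1$; hypothesis 2 follows from Rouché's theorem. This gives (i).

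In (iii), $\nu=\lambda|_\Omega$. Put $w=|1-z|^{\beta/2}\mathbf 1_\Omega$. For $a\in\Omega$ and $r\le1/2$,
$$\nu(D(a,r))\gtrsim r\min(r,|1-a|^\beta).$$
For all $a\in\mathbb D$, we have $\nu(D(a,1/2))\lesssim|1-a|^\beta$. These estimates give (G2) and (G1). Condition (G3) holds because $\Omega$ is connected and reaches $\partial\mathbb D$. Apply Proposition 10, and then Lemma 11 with $\theta=\theta''=0$, $\kappa=\beta/2$ and $m=1$. ∎

## 5. Proof of Theorem 3

### 5.1. The Hardy and Bergman spaces

By (2), $(a_n(C_\varphi))\approx(E_w(n))$, and the latter sequence is log-convex. This proves necessity for all $\alpha\ge1$.

For sufficiency on $H^2$, let $y$ be log-convex and put $b_k=y_{k+1}^2$ for $k\ge0$. We first show that $(b_k)$ is comparable to a moment sequence, by a selection of tangents similar to that of Erdős and Kővári [3].

The ratios $q_n=b_{n+1}/b_n$ are non-decreasing and less than $1$. The tangents $T_n(k)=b_nq_n^{k-n}$ satisfy $T_n(k)\le b_k$. Fix $N$. For $0\le n\le N$, the set
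$$I_n=\{0\le k\le N:T_n(k)\ge b_k/2\}$$
is an interval of integers containing $n$. A minimal subcover of $\{0,\dots,N\}$ by these intervals splits into two families, each pairwise disjoint.

Let $n_1<n_2<\cdots$ index one family. The ratio $T_{n_{i+1}}/T_{n_i}$ is non-decreasing, is less than $1/2$ at $n_i$, and is greater than $2$ at $n_{i+1}$. So for fixed $k$, the terms $T_{n_i}(k)$ decrease by a factor of at least $2$ as $n_i$ moves away from $k$ on either side. Their sum is therefore at most $4b_k$.

Adding the two families gives a positive measure on $[q_0,1]$ whose $k$-th moment lies in $[b_k/2,8b_k]$ for $k\le N$. A weak limit as $N\to\infty$ has this property for all $k$. Consequently there is a rotation-invariant probability measure $\omega$ on $\{\sqrt{q_0}\le|z|\le1\}$ with $\int|z|^{2k}d\omega\asymp b_k$.

Bishop [1, Theorem 1.1] proved the following. Every rotation-invariant probability measure $\omega$ on $\overline{\mathbb D}$ with $\int\log(1/|z|)\,d\omega<\infty$ is the image of normalized arc length under the boundary values of some $\varphi$ in the unit ball of $H^\infty$.

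For this $\varphi$, the powers $\varphi^k$ are orthogonal in $H^2$. Thus $C_\varphi^*C_\varphi$ is diagonal, and
$$a_{k+1}(C_\varphi)^2=\int|z|^{2k}d\omega\asymp y_{k+1}^2.$$
This proves (a).

### 5.2. The spaces $\mathcal D_\alpha$ with $0\le\alpha<1$

**Necessity.** If $\|\varphi\|_\infty<1$, the main theorem of [11], which holds on every $\mathcal D_\alpha$, gives
$$\lim a_n(C_\varphi)^{1/n}=\exp(-1/\operatorname{Cap}\varphi(\mathbb D))>0.$$
If $\|\varphi\|_\infty=1$, apply it to $\varphi_r(z)=\varphi(rz)$. We have $\mu_{\varphi_r}\le\mu_\varphi$. The sets $\varphi_r(\mathbb D)$ are connected and their hyperbolic diameters tend to infinity, so their Green capacities do too. Hence $a_n(C_\varphi)^{1/n}\to1$. The relation $\approx$ preserves a positive limit of $n$-th roots.

**Sufficiency.** If $y_n^{1/n}\to r\in(0,1)$, take $\varphi(z)=rz$. So assume $y_n^{1/n}\to1$, and scale so that $y_1\le1/e$. Put $t_n=\log(1/y_n)=o(n)$. We construct $\varphi$ for which $\mu_\varphi$ is a sum of near point masses and a very small remainder. We keep the notation of Section 2.

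*Step 1: a thin domain.* Choose integers $l_k\to\infty$ so slowly that $t_{kl_k}=o(k)$. Let $k(n)$ be the least $k$ with $kl_k\ge n$; then $k(n)=o(n)$. Define the increasing function
$$F(r)=1+\sup_{k\ge1}\ y_{kl_k}^{-2}\,\sup\{|f(z)|^2:|z|\le r,\ f\in z^kH,\ \|f\|\le1\}.$$
It is finite for $r<1$, because the inner supremum decays geometrically in $k$.

Write $\zeta=\xi+i\eta$, and let
$$\Omega=\{\tfrac12<\xi<1,\ -h(\xi)<\eta<0\}.$$
Here $h$ is continuous, $0<h(\xi)\le(1-\xi)/10$, and $h$ is so small that $\int_\Omega F(\frac{1+\xi}2)\,dA<\infty$.

Let $\psi:\mathbb D\to\Omega$ be a Riemann map. On $\Omega$ put $dm=(1-|\psi^{-1}|^2)^\alpha dA\le dA$. Let $\xi_j=1-10^{-j}$ for $j\ge1$. By Schwarz reflection, $dm\asymp|\eta|^\alpha dA$ near each $\xi_j$, with constants depending on $j$.

Put
$$\rho_j=c\,e^{-2^j},\qquad\kappa_j=\rho_j/20,\qquad \gamma_j=10^{-js/2}y_j,$$
where $c=c(\alpha)\le1/2$ will be fixed in Step 4. Choose $\delta_j\le\kappa_j10^{-j}$ so small that $S_j=\Omega\cap\{|\zeta-\xi_j|<\delta_j\}$ is a half-disc with $m(S_j)\le\gamma_j^2/16$. These half-discs are disjoint.

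*Step 2: small perturbations with prescribed energy.* There are analytic functions $v_j$ on $\Omega$ such that
$$|v_j|\le\kappa_j(1-\xi),\qquad|v_j'|\le\kappa_j\ \text{ off }S_j,\qquad\int_{S_j}|v_j'|^2dm=\gamma_j^2.\tag{13}$$

To see this, fix $j$, put $\beta=(1-\alpha)/4>0$, and take an integer $K\ge1/\beta$. For large $M$ consider
$$v(\zeta)=M^{-\beta}(1-\zeta)\,e^{-iM\zeta}\,\big(1+iM^\beta(\zeta-\xi_j)\big)^{-K}.$$
Since $\eta<0$, we have $|e^{-iM\zeta}|\le1$ and $|1+iM^\beta(\zeta-\xi_j)|\ge\max(1,M^\beta|\zeta-\xi_j|)$. So $|v|\le2M^{-\beta}(1-\xi)$ on $\Omega$, and $|v'|=O(M^{-\beta})$ off $S_j$.

On the rectangle $|\xi-\xi_j|<M^{-\beta}$, $-1/M<\eta<0$, we have $|v'|\gtrsim M^{1-\beta}$. Hence
$$\int_{S_j}|v'|^2dm\gtrsim M^{2-2\beta}M^{-\beta}M^{-1-\alpha}=M^\beta.$$
Taking $M$ large and multiplying $v$ by a suitable constant in $(0,1)$ gives (13).

*Step 3: the symbol.* Put $\Phi(\zeta)=\zeta+\sum_jv_j(\zeta)$. Then $|\Phi(\zeta)-\xi|\le(1-\xi)/5$, so $\varphi=\Phi\circ\psi$ maps $\mathbb D$ into itself. The measure $\mu=\mu_\varphi$ is the image of $|\Phi'|^2m$ under $\Phi$. Write $\mu=\mu_0+\sum_{j\ge1}\mu_j$, where $\mu_j$ comes from $S_j$ and $\mu_0$ from the rest of $\Omega$.

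Off $\bigcup S_j$ we have $|\Phi'|\le2$. Also $|\Phi|\le(1+\xi)/2$ everywhere. Therefore
$$\int F(|z|)\,d\mu_0(z)<\infty.\tag{14}$$

On $S_j$ we have $|\Phi'-v_j'|\le2$. It follows that $\gamma_j^2/4\le\mu_j(\mathbb D)\le9\gamma_j^2/4$, and that $\Phi(S_j)$ has diameter at most $7\kappa_j10^{-j}$. Pick $z_j\in\Phi(S_j)$ and put $d\nu_j=(1-|z|^2)^{-s}d\mu_j$. Then
$$\tfrac34\,10^{-j}\le1-|z_j|\le\tfrac54\,10^{-j},\qquad\nu_j\text{ is carried by }D(z_j,\rho_j),\qquad\nu_j(\mathbb D)\asymp y_j^2.\tag{15}$$

*Step 4: the approximation numbers.* Fix $n$. Let $V\subset H$ consist of the functions that vanish to order $k(n)$ at $0$, and to order $p_j=\lceil2^{-j}t_n\rceil$ at $z_j$ for each $j\le n$. Its codimension is at most $n+t_n+k(n)=n+o(n)$.

Let $f\in V$. By (14) and the definition of $F$, we have $\int|f|^2d\mu_0\lesssim y_n^2\|f\|^2$. Put $M_j=\sup_{D(z_j,1/2)}|\hat f|$. Since $(z_j)$ is separated, $\sum M_j^2\lesssim\|f\|^2$. For $j\le n$, the Schwarz lemma gives
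$$|\hat f|\lesssim(2\rho_j)^{p_j}M_j\le y_nM_j\quad\text{on }D(z_j,\rho_j).$$
For $j>n$, we have $\nu_j(\mathbb D)\lesssim y_n^2$. Summing over $j$ gives $\int|f|^2d\mu\lesssim y_n^2\|f\|^2$.

The measure $\mu$ is finite, and $V$ has a complement consisting of polynomials. So $J_\mu$ is bounded, and
$$a_{n+o(n)}(J_\mu)\lesssim y_n.\tag{16}$$
In particular, $J_\mu$ and $C_\varphi$ are compact.

For the lower bound, (15) shows that $(z_j)$ is an interpolating sequence for $H^\infty$, with an absolute constant. Interpolating arbitrary signs by multipliers shows that $(k_{z_j})$ is unconditional, and hence a Riesz sequence in $H$. So there is a linear map $T:\ell^2\to H$, of norm bounded independently of $c$, with $\widehat{Tx}(z_j)=x_j$.

The formula for the kernel gives $\|k_z-k_a\|\le C\rho(z,a)$. Let $x$ be supported in $\{1,\dots,n\}$ and put $f=Tx$. Then
$$\Big(\sum_{j\le n}\frac1{\nu_j(\mathbb D)}\int|\hat f|^2d\nu_j\Big)^{1/2}\ge\|x\|-C\|f\|\Big(\sum_j\rho_j^2\Big)^{1/2}\ge\frac{\|x\|}2,$$
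provided $c$ is small enough. Thus $\|J_\mu f\|\gtrsim y_n\|f\|$ on an $n$-dimensional space, and $a_n(J_\mu)\gtrsim y_n$. Together with (16) and (4), this proves (b).

Finally, suppose $y_{2n}\gtrsim y_n$. Then $y_n^{1/n}\to1$ and $\approx$ reduces to $\asymp$, which settles the last assertion for $\alpha<1$. Moreover $t_k\le t_n+Ck/n$ for all $k$ and $n$. So $(t_n)$ is within $C$ of its least concave majorant, and $y$ is comparable to a log-convex sequence. Part (a) then settles $\alpha=1$. ∎

**Remarks.**

1. The case $\alpha=1$ is a threshold. The sequence defined by $y_n=e^{-\sqrt{k!}}$ for $k!\le n<(k+1)!$ occurs, up to $\approx$, on every $\mathcal D_\alpha$ with $0\le\alpha<1$. It occurs on none with $\alpha\ge1$, because there (3) and concavity force $\limsup\log a_{2n}/\log a_n\le2$ for compact $C_\varphi$.

2. A sub-mean value inequality for the counting functions with $0<\alpha<1$ is stated in [6], which might suggest that Theorem 1 extends to that range. However, no such inequality holds uniformly in $\varphi$. For $\varphi(z)=\frac34z+M^{(\alpha-1)/2}z^M$ with $M\to\infty$, the measure $\mu_\varphi$ has bounded mass, yet it puts mass $\gtrsim1$ on an annulus about $|z|=3/4$ whose area tends to $0$.

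3. Sufficiency in Theorem 3(a) is proved here only for $H^2$. I have not proved it for $\alpha>1$.
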